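\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ep}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bfx}{\mathbf{x}}
\newcommand{\bfy}{\mathbf{y}}
\newcommand{\bfa}{\mathbf{a}}
\newcommand{\tX}{\widetilde{X}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Note}[theorem]{Note}

\begin{document}

\title[Fast sparse networks: a short proof]
{Fast sparse networks: a short proof of uniform in time averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider $N$ diffusing particles which interact along the links of a sparse
random network. Links appear and disappear on a time-scale $\ep$, and they can
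appear only between nearby particles. Barr\'e, Dobson, Ottobre and Zatorska
proved that the empirical measure converges to the solution of a non-linear
Fokker-Planck equation as $N\to\infty$ and $N\ep\to0$, and that the convergence
is uniform in time if the confinement is strong enough. We give a short proof of
their theorem. We shift each particle by a multiple of the force that the
network exerts on it. The shifted particles solve a mean-field equation up to
errors which are all controlled by one Lyapunov function, and the classical
coupling argument then applies. The proof also shows that the mean square error
is of order $1/N$ as soon as $N\ep$ is below a fixed constant.

\vspace{5pt}
\noindent{\sc AMS Classification (MSC 2020).} 60K35, 60J60, 35Q84, 82C31.
\end{abstract}
\maketitle

\section{Introduction}

When each of $N$ diffusing particles interacts weakly with all the others, the
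force on a particle is an average of many terms, and for large $N$ the empirical
measure is close to the solution of a non-linear Fokker-Planck equation
\cite{Sznitman,Meleard}. On a fixed {\em sparse} network, where a typical
particle has $O(1)$ neighbours, no such average is formed and the limit is of a
different nature \cite{LRW}. If the sparse network is renewed quickly, however,
a particle meets many partners in a short time, and one expects the
Fokker-Planck description to be valid again.

A model of this kind, with links created and destroyed on a time-scale $\ep$,
was studied formally in \cite{BDZ,BDPZ} with biological applications in mind.
The rigorous result is due to Barr\'e, Dobson, Ottobre and Zatorska
\cite{BDOZ}, who bound the mean square error by $Ce^{CT}/N+C(1+T)N\ep$ on
$[0,T]$, and by $C/N+CN\ep$ for all times when the external potential is
sufficiently convex. Their proof goes through an averaged $N$-particle system.
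It requires an expansion in $\ep$ of the Markov semigroup, dimension-free bounds
on the first and second derivatives of the averaged semigroup, two moment
estimates for the network, and a separate large $N$ argument.

We mention only a few related works. Uniform in time averaging for systems of
fixed dimension is developed in \cite{CDGOS,SS}, strong averaging for diffusions
with fast state-dependent switching in \cite{SX}, and mean-field limits on dense
evolving graphs in \cite{BW}. For the random batch method, Jin, Li and Liu
\cite{JLL} obtain a strong error bound which is uniform in $N$ and in time;
there the force is bounded and the partners are drawn independently of the
positions. We know of no proof of the theorem of \cite{BDOZ} other than the
original one.

\medskip
Our main result, Theorem \ref{thm:main}, contains that theorem, and its proof
uses only It\^o's formula and the inequalities of Cauchy-Schwarz and Gronwall.
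Let $F^i$ be the force exerted by the network on the particle $X^i$, and
normalize the mean lifetime of a link to be $\ep$. We work with the
{\em corrected positions}
\[
\tX^i=X^i+\ep F^i .
\]
In the equation for $\tX^i$ the destruction of links cancels $F^i$ exactly, and
the creation of links puts the mean-field force in its place. Thus $\tX$ can be
compared directly with $N$ independent copies of the limit process. No averaged
particle system and no semigroup estimate is needed, and the finite time and
uniform in time bounds come from the same differential inequality.

The tools we use are not new. Adding a corrector is the perturbed test function
method \cite{PSV,PS}, used for switching diffusions in \cite{SX}; the
combination ``position plus $\ep$ times velocity'' is familiar from the small
mass limit of the Langevin equation \cite{Nelson}; and the first order term of
the expansion in \cite{BDOZ} is essentially the derivative of the averaged
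semigroup in the direction $F$. The coupling with independent copies is the one
in \cite{Sznitman}, made uniform in time by convexity as in \cite{Malrieu}.
Finally, the idea that the destruction of links, at rate $1/\ep$, dominates a
growth of moments at rate $CN$ comes from \cite[Lemmata 4.2 and 4.3]{BDOZ}. What
we add is the use of the corrector on the trajectories of this model, together
with a degree-weighted Lyapunov function which bounds every resulting error. No
estimate from \cite{BDOZ} is assumed.

\medskip
Section \ref{sec:model} presents the model and the main result. In Section
\ref{sec:proof} we reduce this result to a coupling estimate. The equation for
the corrected positions is derived in Section \ref{sec:av}, and the coupling
estimate is proved in Section \ref{sec:mf}.

\section{Description of the model and statement of the main result}
\label{sec:model}

\subsection{Description of the model}
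The state of the system consists of the positions
$X_t=(X^1_t,\dots,X^N_t)\in\R^{nN}$ and of a symmetric matrix $A(t)$ with
entries in $\{0,1\}$ and zero diagonal; $A_{ij}(t)=1$ means that $i$ and $j$ are
linked. We omit the dependence on $N$ and $\ep$ from the notation. The positions
solve
\begin{equation}\label{slow}
dX^i_t=-\nabla V(X^i_t)\,dt+\sum_{j\neq i}A_{ij}(t)K(X^j_t-X^i_t)\,dt
+\sqrt{2D}\,dB^i_t ,
\end{equation}
where $D>0$ and the $B^i$ are independent Brownian motions in $\R^n$. For each
pair $i<j$, the entry $A_{ij}=A_{ji}$ jumps
\begin{equation}\label{fast}
\text{from $1$ to $0$ at rate }\ \frac{\nu_d}{\ep},\qquad
\text{from $0$ to $1$ at rate }\ \frac{\nu_f}{N\ep}\,
\varphi_R(|X^i_t-X^j_t|).
\end{equation}
Here $\nu_d,\nu_f,R>0$ are constants and $\varphi_R:[0,\infty)\to[0,1]$ is
smooth and vanishes outside $[0,R]$. Standard facts on well-posedness are
recalled in Appendix \ref{app}.

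\subsection{Main result}
Define\footnote{The orientation $y-x$ is dictated by \eqref{slow}. It is also
the one with which the symbol $*$ is used in the proof of
\cite[Lemma 5.1]{BDOZ}.}
\[
\bar K(x):=\frac{\nu_f}{\nu_d}\varphi_R(|x|)K(x),\qquad
(\bar K*\rho)(x):=\int_{\R^n}\bar K(y-x)\rho(y)\,dy .
\]
Under our assumptions $\bar K$ is bounded and Lipschitz, and we denote its
Lipschitz constant by $L$. The limit equation is
\begin{equation}\label{macro}
\partial_t\rho_t=\nabla\cdot(\rho_t\nabla V)
-\nabla\cdot\big(\rho_t\,(\bar K*\rho_t)\big)+D\Delta\rho_t ,
\qquad \rho_t|_{t=0}=\rho_0 .
\end{equation}
As in \cite{BDOZ}, its solution $\rho_t$ is the law at time $t$ of the
non-linear diffusion
\begin{equation}\label{Y}
dY^i_t=-\nabla V(Y^i_t)\,dt+(\bar K*\rho_t)(Y^i_t)\,dt+\sqrt{2D}\,dB^i_t,
\qquad Y^i_0=X^i_0\sim\rho_0 .
\end{equation}
For a test function $u$ we set
\[
\cE_t(u):=\E\Big(\frac1N\sum_{i=1}^Nu(X^i_t)-\int_{\R^n}u(y)\rho_t(y)\,dy\Big)^2 .
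\]
The hypotheses of the following theorem are listed in Section \ref{sec:setting}.

\begin{theorem}\label{thm:main}
Assume {\rm[A.1]}, {\rm[H.1]} and {\rm[H.3]}, and let $u:\R^n\to\R$ be bounded
and Lipschitz. There is a constant $C$, independent of $N$, $\ep$ and $T$, such
that the following holds for all $N\geq1$ and $\ep>0$.
\begin{description}
\item[a)] For every $T>0$,
\begin{equation}\label{maina}
\sup_{t\in[0,T]}\cE_t(u)\leq\frac CN e^{CT}+CN\ep .
\end{equation}
\item[b)] If also {\rm[H.2]} holds with $\kappa_3>\sqrt2\,L$, then
\begin{equation}\label{mainb}
\sup_{t\geq0}\cE_t(u)\leq\frac CN+CN\ep .
\end{equation}
\end{description}
Moreover, there is $\ep_0>0$, independent of $N$, $\ep$, $T$ and $u$, such that
the term $CN\ep$ can be dropped from both bounds whenever $N\ep\leq\ep_0$.
\end{theorem}

\begin{Note}
We compare this statement with \cite[Theorem 2.1]{BDOZ}.
\begin{itemize}
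\item That theorem is stated for $u\in C^2_b(\R^n)$, with $C(1+T)N\ep$ in place
of $CN\ep$ in \eqref{maina}. Its part b) assumes $\kappa_3>0$ and
$\kappa_3\geq\max(\kappa_{\rm av},\kappa_{\rm mf})$, where $\kappa_{\rm mf}=2L$
and $\kappa_{\rm av}$ comes from the derivative estimates. These conditions
imply $\kappa_3>\sqrt2\,L$. Hence both parts follow from Theorem
\ref{thm:main}, and $\kappa_{\rm av}$ plays no role.
\item By the last assertion, convergence requires only $N\to\infty$ with
$N\ep\leq\ep_0$, rather than $N\ep\to0$. The order $1/N$ cannot be improved,
since $\cE_0(u)=\mathrm{Var}_{\rho_0}(u)/N$.
\end{itemize}
\end{Note}

\subsection{Setting, notation and assumptions}\label{sec:setting}
We keep the labels of \cite{BDOZ}.
\begin{itemize}
\item[{\bf[A.1]}] The $X^i_0$ are i.i.d.\ with a density $\rho_0$ of finite
second moment, and the $A_{ij}(0)$, $i<j$, are i.i.d.\ Bernoulli variables of
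parameter $p_N$. The initial positions, the initial links and the driving noises
are independent.
\item[{\bf[H.1]}] $K\in C^2(\R^n;\R^n)$ has bounded first and second
derivatives, and $V\in C^2(\R^n)$ has bounded second derivatives. (The force $K$
itself may be unbounded.)
\item[{\bf[H.2]}] $\mathrm{Hess}\,V\geq\kappa_3I_n$ for some $\kappa_3>0$.
\item[{\bf[H.3]}] The initial mean degree is bounded: $\sup_N(N-1)p_N<\infty$.
\end{itemize}
Each of these is implied by its counterpart in \cite{BDOZ}. In particular,
Hypothesis [H.3] there includes a bound, uniform in $N$, on
$N^{-1}\E\sum_{i\neq j}A_{ij}(0)g(X^j_0-X^i_0)$ for a function $g\geq1$, and
this quantity is at least $(N-1)p_N$.

Replacing $(\ep,\nu_f,\nu_d)$ by $(\ep/\nu_d,\nu_f/\nu_d,1)$ changes neither the
process nor $\bar K$. We therefore assume from now on that
\[
\nu_d=1 .
\]
The letter $C$ denotes constants independent of $N$, $\ep$ and time. All norms
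$|\cdot|$ are Euclidean; in particular $|\bfx|^2=\sum_i|x^i|^2$ for
$\bfx\in\R^{nN}$, with no factor $1/N$. For a state $(\bfx,\bfa)$ we write
\[
F^i:=\sum_{j\neq i}a_{ij}K(x^j-x^i),\qquad v^i:=-\nabla V(x^i)+F^i,\qquad
\lambda_{ij}:=a_{ij}+(1-a_{ij})\frac{\nu_f}{N}\varphi_R(|x^i-x^j|),
\]
and $F=(F^1,\dots,F^N)$. Let $\bfa^{ij}$ be $\bfa$ with the link $\{i,j\}$
switched. The generator of $(X,A)$ is $\cL=\cL_S+\ep^{-1}\cL_F$, where
\[
\cL_Sh=\sum_i\big(v^i\cdot\nabla_ih+D\Delta_ih\big),\qquad
\cL_Fh=\sum_{i<j}\lambda_{ij}\big[h(\bfx,\bfa^{ij})-h(\bfx,\bfa)\big].
\]
For a scalar or vector valued $h$ of class $C^2$ in $\bfx$, It\^o's formula
reads
\begin{equation}\label{ito}
dh(X_t,A(t))=\cL h(X_t,A(t))\,dt+dM^h_t .
\end{equation}
Here $M^h$ is a local martingale whose predictable quadratic variation, summed
over the components, is $\int_0^t\Gamma h(X_s,A(s))\,ds$, with
\begin{equation}\label{Gamma}
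\Gamma h=2D\sum_k|\nabla_kh|^2
+\frac1\ep\sum_{i<j}\lambda_{ij}\big|h(\bfx,\bfa^{ij})-h(\bfx,\bfa)\big|^2 .
\end{equation}
All the local martingales below are true martingales; see Appendix \ref{app}.

Finally, we define the mean-field drift $b:\R^{nN}\to\R^{nN}$ by
\[
b^i(\bfx):=-\nabla V(x^i)+G^i(\bfx),\qquad
G^i(\bfx):=\frac1N\sum_{j\neq i}\bar K(x^j-x^i).
\]
If $\mathbf e=\bfx-\bfy$, the Cauchy-Schwarz inequality gives
\[
|G(\bfx)-G(\bfy)|^2\leq\frac{L^2}{N}\sum_{i,j}|e^j-e^i|^2
=\frac{L^2}{N}\Big(2N|\mathbf e|^2-2\Big|\sum_ie^i\Big|^2\Big)
\leq2L^2|\mathbf e|^2 .
\]
Under [H.1] alone we still have $\mathrm{Hess}\,V\geq\kappa_3I_n$ for some real
$\kappa_3$, possibly negative. Setting $\gamma:=\kappa_3-\sqrt2\,L$, we obtain
\begin{equation}\label{b}
|b(\bfx)-b(\bfy)|\leq C|\bfx-\bfy|,\qquad
(\bfx-\bfy)\cdot\big(b(\bfx)-b(\bfy)\big)\leq-\gamma|\bfx-\bfy|^2 .
\end{equation}
The additional hypothesis of part b) says that $\gamma>0$.

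\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Let $Y=(Y^1,\dots,Y^N)$ solve \eqref{Y}, with the same Brownian motions and
initial positions as $X$. The $Y^i_t$ are i.i.d.\ with law $\rho_t$. In Sections
\ref{sec:av} and \ref{sec:mf} we prove that there is $\ep_0\in(0,1]$ such that,
for $N\ep\leq\ep_0$ and all $t\geq0$,
\begin{equation}\label{coupling}
\E|X_t-Y_t|^2\leq Ce^{Ct},\qquad\text{and}\qquad
\E|X_t-Y_t|^2\leq C\quad\text{if }\gamma>0 .
\end{equation}
This implies the theorem. Indeed, inserting $N^{-1}\sum_iu(Y^i_t)$ in the
definition of $\cE_t(u)$ and using independence, we get
\[
\cE_t(u)\leq\frac{2\,\mathrm{Lip}(u)^2}{N}\,\E|X_t-Y_t|^2
+\frac{2\|u\|_\infty^2}{N}.
\]
If $N\ep\leq\ep_0$, then \eqref{coupling} gives \eqref{maina} and \eqref{mainb}
without the term $CN\ep$. If $N\ep>\ep_0$, both bounds hold because
$\cE_t(u)\leq4\|u\|_\infty^2\leq4\|u\|_\infty^2N\ep/\ep_0$. \qed

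\section{The averaging limit: the corrected positions}\label{sec:av}

The result of this section is that the process
\[
\tX_t:=X_t+\ep F(X_t,A(t))
\]
solves the mean-field system up to errors which, summed over all $N$ particles,
stay bounded.

\begin{proposition}\label{prop}
There is $\ep_0\in(0,1]$ such that, for $N\ep\leq\ep_0$,
\begin{equation}\label{tilde}
d\tX_t=\big[b(\tX_t)+r_t\big]\,dt+\sqrt{2D}\,dB_t+dM_t ,
\end{equation}
where $M$ is a square integrable martingale with predictable quadratic variation
$\int_0^tq_s\,ds$, and
\begin{equation}\label{errors}
\sup_{t\geq0}\E\big(|\tX_t-X_t|^2+|r_t|^2+q_t\big)\leq C .
\end{equation}
\end{proposition}

We need one a priori estimate. Put $m:=1+22\nu_f(1+R^2)$ and
\[
g_{ij}:=\big(1+|x^j-x^i|^2\big)^{1/2},\qquad
d_i:=\sum_ja_{ij},\qquad w_i:=m+d_i,\qquad \psi_i:=\sum_ja_{ij}g_{ij}^2 .
\]
Thus $d_i$ is the degree of particle $i$, and $d_i\leq\psi_i$. Our Lyapunov
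function is
\[
H(\bfx,\bfa):=\sum_iw_i^2\psi_i .
\]

\begin{lemma}\label{lem}
There is $\ep_0\in(0,1]$ such that $\sup_{t\geq0}\E H(X_t,A(t))\leq CN$ whenever
$N\ep\leq\ep_0$.
\end{lemma}

Both proofs rely on the following pointwise bounds. Since
$|K(x^j-x^i)|\leq Cg_{ij}$, the Cauchy-Schwarz inequality gives
$|F^i|^2\leq Cd_i\psi_i$. Hence
\begin{equation}\label{easy}
|F|^2+\sum_i\big(d_i^2+\psi_i\big)\leq CH .
\end{equation}
Next, let $s_{ij}:=1+|v^j-v^i|$. As $\nabla V$ is Lipschitz,
$s_{ij}\leq Cg_{ij}+|F^i|+|F^j|$. By the symmetry of $\bfa$,
\begin{equation}\label{speed}
\sum_{i,j}a_{ij}s_{ij}^2\leq C\sum_i\big(\psi_i+d_i|F^i|^2\big)
\leq C\sum_i(1+d_i^2)\psi_i\leq CH .
\end{equation}

\subsection{Heuristics}
A link which is present now will survive for a further time $\ep$ on average.
So $\ep F^i$ is, to first order, the displacement that the present links of
particle $i$ have yet to produce. Adding it to $X^i$ accounts for the whole
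effect of a link at the moment of its creation, and creations occur at a rate of
mean-field form. The error made is due to the relative motion of the two ends of
a link during its life. This motion is what \eqref{speed} measures, and it is
the reason for the weight $w_i^2$ in $H$.

\subsection{Proof of Proposition \ref{prop}}
Take $\ep_0$ from Lemma \ref{lem}, so that $\ep\leq1/N$. The identity behind the
proof is
\[
\cL_FF^i=\sum_{j\neq i}\Big[-a_{ij}
+(1-a_{ij})\frac{\nu_f}{N}\varphi_R(|x^i-x^j|)\Big]K(x^j-x^i)
=-F^i+G^i-\frac1N\sum_ja_{ij}\bar K(x^j-x^i).
\]
Apply \eqref{ito} to $h=\ep F$ and add the result to \eqref{slow}. The terms
$F^i$ and $-F^i$ cancel, and we obtain \eqref{tilde} with $M=M^{\ep F}$,
$q=\Gamma(\ep F)$ and
\begin{equation}\label{r}
r^i=\big[b^i(\bfx)-b^i(\bfx+\ep F)\big]
-\frac1N\sum_ja_{ij}\bar K(x^j-x^i)+\ep\cL_SF^i ,
\end{equation}
where $q_t$ and $r_t$ are the values of $q$ and $r$ at $(X_t,A(t))$. In view of
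Lemma \ref{lem}, it suffices to prove the pointwise bound
\begin{equation}\label{pointwise}
|\ep F|^2+|r|^2+q\leq C\Big(1+\frac HN\Big).
\end{equation}

\smallskip\noindent{\em The drift.} By [H.1], for $i\neq j$,
\[
\big|\cL_S\big[K(x^j-x^i)\big]\big|
=\big|\nabla K(x^j-x^i)(v^j-v^i)+2D\Delta K(x^j-x^i)\big|\leq Cs_{ij}.
\]
The Cauchy-Schwarz inequality, $d_i\leq N$ and \eqref{speed} then give
\[
|\cL_SF|^2\leq C\sum_id_i\sum_ja_{ij}s_{ij}^2\leq CNH .
\]
For the first two terms of \eqref{r} we use \eqref{b} and the boundedness of
$\bar K$. Together with \eqref{easy}, this yields
\[
|\ep F|^2+|r|^2\leq C\Big(\ep^2|F|^2+\frac1{N^2}\sum_id_i^2+\ep^2NH\Big)
\leq\frac{CH}{N}.
\]

\smallskip\noindent{\em The martingale.} Switching the link $\{i,j\}$ changes
$F^i$ by $\pm K(x^j-x^i)$ and $F^j$ by $\pm K(x^i-x^j)$, and leaves the other
components unchanged. So \eqref{Gamma} becomes
\[
q=2D\ep^2\sum_{i,k}|\nabla_kF^i|^2+\ep\sum_{i\neq j}\lambda_{ij}|K(x^j-x^i)|^2 .
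\]
Here $|\nabla_iF^i|\leq Cd_i$, and $|\nabla_kF^i|\leq Ca_{ik}$ for $k\neq i$.
Also $\lambda_{ij}|K(x^j-x^i)|^2\leq C(a_{ij}g_{ij}^2+1/N)$, because $K$ is
bounded on the ball of radius $R$. By \eqref{easy},
\[
q\leq C\ep^2H+C\ep(H+N)\leq C\Big(1+\frac HN\Big).
\]
This proves \eqref{pointwise}. \qed

\subsection{Proof of Lemma \ref{lem}}
We estimate $\cL_SH$, $\cL_FH$ and the initial value of $H$.

\smallskip\noindent{\em Step 1: the slow part.} For $i\neq j$ we have
$\cL_Sg_{ij}^2=2(x^j-x^i)\cdot(v^j-v^i)+4nD\leq Cg_{ij}s_{ij}$. Bound one factor
$w_i$ by $m+N$, and then use the Cauchy-Schwarz inequality and \eqref{speed}:
\begin{equation}\label{LS}
\cL_SH\leq C(m+N)\sum_{i,j}a_{ij}\,w_ig_{ij}\,s_{ij}
\leq C(m+N)\,H^{1/2}\Big(\sum_{i,j}a_{ij}s_{ij}^2\Big)^{1/2}\leq C_1NH ,
\end{equation}
with $C_1\geq1$ independent of $N$ and $\ep$.

\smallskip\noindent{\em Step 2: the fast part.} Fix $i$; the term $w_i^2\psi_i$
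depends only on the links at $i$. Destroying a link $\{i,j\}$ decreases it by at
least $w_i^2g_{ij}^2$. So destructions contribute at most $-w_i^2\psi_i$ to
$\cL_F(w_i^2\psi_i)$.

The rates $\lambda_{ij}$ of the absent links at $i$ add up to at most $\nu_f$,
and a new link has $g_{ij}^2\leq1+R^2$. Since $w_i\geq1$ and
$w_i^2=m^2+(m+w_i)d_i\leq m^2+2w_i\psi_i$, a creation increases $w_i^2\psi_i$ by
at most
\[
(2w_i+1)\psi_i+(w_i+1)^2(1+R^2)\leq3w_i\psi_i+4(1+R^2)w_i^2
\leq11(1+R^2)\big(w_i\psi_i+m^2\big).
\]
We chose $m$ so that $11\nu_f(1+R^2)\leq m/2\leq w_i/2$. So creations contribute
at most $\frac12w_i^2\psi_i+\frac12m^3$. Summing over $i$,
\begin{equation}\label{LF}
\cL_FH\leq-\tfrac12H+\tfrac12m^3N .
\end{equation}

\smallskip\noindent{\em Step 3: conclusion.} Let $h(t):=\E H(X_t,A(t))$. For
$N=1$ there are no links and $h=0$. For $N\geq2$, conditionally on
$A_{ij}(0)=1$, the initial degree of $i$ is $1+S$, where $S$ is binomial with
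parameters $N-2$ and $p_N$. By [H.3], $\E S^2\leq Np_N+(Np_N)^2\leq C$. Hence,
by [A.1] and [H.3],
\[
h(0)=N(N-1)p_N\;\E(m+1+S)^2\;\E\big(1+|X^2_0-X^1_0|^2\big)\leq CN .
\]
Set $\ep_0:=1/(4C_1)$. If $N\ep\leq\ep_0$, then \eqref{ito}, \eqref{LS} and
\eqref{LF} give, for almost every $t$,
\[
h'(t)\leq\frac1\ep\Big(-\frac14h(t)+\frac12m^3N\Big).
\]
Therefore $h(t)\leq\max\{h(0),2m^3N\}\leq CN$ for all $t\geq0$. \qed

\section{The large $N$ limit: proof of \eqref{coupling}}\label{sec:mf}

Let $N\ep\leq\ep_0$. Equation \eqref{Y} can be written as
$dY_t=[b(Y_t)+\eta_t]\,dt+\sqrt{2D}\,dB_t$, where
\[
\eta^i_t=\frac1N(\bar K*\rho_t)(Y^i_t)
+\frac1N\sum_{j\neq i}\big[(\bar K*\rho_t)(Y^i_t)-\bar K(Y^j_t-Y^i_t)\big].
\]
Given $Y^i_t$, the $N-1$ terms in square brackets are independent and centred,
with second moments at most $\|\bar K\|_\infty^2$. Hence
$\E|\eta^i_t|^2\leq\|\bar K\|_\infty^2/N$, and so
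\begin{equation}\label{eta}
\E|\eta_t|^2\leq\|\bar K\|_\infty^2 .
\end{equation}

Let $Z:=\tX-Y$ and $z(t):=\E|Z_t|^2$. By \eqref{tilde},
\[
dZ_t=\big[b(\tX_t)-b(Y_t)+r_t-\eta_t\big]\,dt+dM_t .
\]
We apply It\^o's formula to $|Z_t|^2$ and use \eqref{b}, \eqref{errors} and
\eqref{eta}. For every $\delta>0$ and almost every $t$,
\begin{align*}
z'(t)&=2\,\E\big[Z_t\cdot\big(b(\tX_t)-b(Y_t)\big)\big]
+2\,\E\big[Z_t\cdot(r_t-\eta_t)\big]+\E q_t\\
&\leq(\delta-2\gamma)\,z(t)+C(1+\delta^{-1}).
\end{align*}
Moreover $z(0)=\E|\tX_0-X_0|^2\leq C$ by \eqref{errors}. With $\delta=1$,
Gronwall's lemma gives $z(t)\leq Ce^{Ct}$. If $\gamma>0$, we take
$\delta=\gamma$ instead and obtain $z(t)\leq C$. Since
\[
\E|X_t-Y_t|^2\leq2z(t)+2\,\E|\tX_t-X_t|^2\leq2z(t)+C ,
\]
both bounds in \eqref{coupling} follow. \qed

\appendix
\section{Well-posedness and integrability}\label{app}

Fix $N$ and $\ep$. Give each pair of particles a destruction clock and a
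creation clock, which are independent Poisson processes of rates $\nu_d/\ep$ and
$\nu_f/(N\ep)$. A ring of the creation clock is accepted with probability
$\varphi_R(|X^i_t-X^j_t|)$. Only finitely many rings occur in a bounded time
interval, and between two of them \eqref{slow} is an SDE with Lipschitz
coefficients. This constructs the solution of \eqref{slow}--\eqref{fast}.

For \eqref{Y} we use the classical fact that a McKean-Vlasov equation with
Lipschitz coefficients and a square integrable initial datum has a unique strong
solution, whose time marginals solve the associated Fokker-Planck equation
\cite{Sznitman,Meleard}. As $Y^i$ is a function of $(X^i_0,B^i)$, the same for
all $i$, the processes $Y^i$ are i.i.d.

The drifts in \eqref{slow} and \eqref{Y} grow at most linearly, uniformly in the
network and in time. So Gronwall's lemma and [A.1] give
$\E\sup_{s\leq t}(|X_s|^2+|Y_s|^2)<\infty$ for every $t$. The functions $H$,
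$\cL H$, $|F|^2$, $|r|^2$ and $q$ grow at most quadratically in $\bfx$.
Consequently $\sup_{s\leq t}|M^H_s|$ is integrable, $M$ is square integrable,
and $\sup_{s\leq t}|\int_0^sZ_{\tau-}\cdot dM_\tau|$ is integrable by the
Burkholder-Davis-Gundy and Cauchy-Schwarz inequalities. These three local
martingales are therefore martingales, and the functions $h$ and $z$ above are
locally absolutely continuous with the derivatives given by It\^o's formula.
The bounds in this appendix depend on $N$ and $\ep$, but only their finiteness
is used.

\end{document}
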